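\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\less}{\smallsetminus}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ax}{\operatorname{Ax}}
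\newcommand{\len}{\operatorname{len}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\mix}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\title[Full fillings of nonconvex toric domains]{The outer perimeter, long edges, and full fillings of nonconvex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study perimeter obstructions to full fillings of four-dimensional toric domains that need not be convex. Cristofaro-Gardiner, Magill and McDuff proved that convex toric domains filling a convex toric domain have at least as much affine perimeter as the target. They asked about concave targets, for which ECH capacities cannot settle the matter.

We extend their inequality to convex or concave pieces, and to convex, concave or piecewise star-shaped targets, with the perimeter measured along the convex hull. Among concave domains, we show that the sum of the two intercepts is monotone under full fillings. In particular a rational ellipsoid embeds in none of its nontrivial concave rearrangements. A second argument detects the longest rational edge of a concave target. It gives the inequality for the full affine perimeter when the target has at most one rational edge. For several rational edges the full inequality remains open.
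\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact region $\Om\subset\R^2_{\ge0}$ determines the toric domain $X_\Om=\Phi^{-1}(\Om)\subset\C^2$, where
\[
\Phi(\zeta_1,\zeta_2)=(\pi|\zeta_1|^2,\pi|\zeta_2|^2).
\]
Its volume is the area $|\Om|$. We write $\Per(\Om)$ for the total affine length of the segments of rational slope in $\p\Om$. Domains $X_{\Om_1},\dots,X_{\Om_n}$ {\bf fully fill} a symplectic $4$-manifold $X$ if their total volume is that of $X$ and $\bigsqcup_iX_{c\Om_i}$ embeds symplectically in $X$ for all $0<c<1$. We then call them the {\bf pieces}, and $X$ the {\bf target}.

Cristofaro-Gardiner, Magill and McDuff \cite[Thm.~1.1.1]{CMM}, extending results of Hutchings \cite{Ruel} and Wormleighton \cite{Worm}, proved that
\begin{equation}\label{eq:CMM}
\sum_i\Per(\Om_i)\ge\Per(\Om)
\end{equation}
for every full filling of $X_\Om$, provided that $\Om$ and the $\Om_i$ are convex. Here, as in that paper, a convex region is not required to meet the axes. They also allow the target $\C P^2$ and, using \cite{Worm}, concave pieces. In \cite[Rmk.~5.2.3]{CMM} they ask whether the target may be concave, and point out that ECH capacities cannot prove this. Our aim is to obtain perimeter inequalities for such nonconvex targets.

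\subsection{The outer perimeter}

Let $h_\Om(v)=\max_{x\in\Om}x\cdot v$. For a primitive vector $v\in\Z^2$, let $\len_v(\Om)$ be the affine length of $\{x\in\Om: x\cdot v=h_\Om(v)\}$, that is, its Euclidean length divided by $|v|$. The {\bf outer perimeter}
\[
\Out(\Om)=\sum_v\len_v(\Om)
\]
measures the part of $\p\Om$ on the boundary of the convex hull. It equals $\Per(\Om)$ when $\Om$ is convex.

Recall that $\Om$ is {\bf concave} if it lies under the graph of a continuous, convex, strictly decreasing function joining $(0,b)$ to $(a,0)$. In this case we put $\Ax(\Om)=a+b$. The {\bf rational edges} of $\Om$ are the maximal segments of rational slope in this graph, and $\ell(\Om)$ is their total affine length. Thus $\Per=\Ax+\ell$, while $\Out=\Ax$ unless $\Om$ is a triangle.

We call $\Om$ {\bf piecewise star-shaped} if $\Om=\{x\in\R^2_{\ge0}:N(x)\le1\}$, where $N$ is Lipschitz, homogeneous of degree one and positive away from $0$, and the quadrant is a finite union of sectors on each of which $N$ is convex or concave. Polygons and real analytic regions are examples, as long as the boundary away from the axes is transverse to the rays from the origin.

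\begin{thm}\label{thm:outer}
Let each of $\Om_1,\dots,\Om_n$ be convex or concave, and let $\Om$ be convex, concave or piecewise star-shaped. If $X_{\Om_1},\dots,X_{\Om_n}$ fully fill $X_\Om$, then
\[
\sum_{i=1}^n\Out(\Om_i)\ge\Out(\Om).
\]
The same holds for the target $\C P^2$, with $c_1\cdot[\om]$ on the right.
\end{thm}

When all regions are convex this is \eqref{eq:CMM}. Equality can be attained for any polygonal target whose edges off the boundary of the convex hull are irrational: cut it into convex polygons along irrational lines. The next corollary extends \cite[Cor.~1.1.2]{CMM}.

\begin{cor}
Finitely many convex toric domains of zero perimeter never fully fill a piecewise star-shaped toric domain.
\end{cor}

\begin{example}
The concave polygons whose graphs have vertices $(0,3),(1,2),(4,0)$ and $(0,4),(1,2),(2,1),(4,0)$ both have weights $(3,1,1)$. So they have the same ECH capacities by \cite{Choi}. Their outer perimeters are $7$ and $8$, so the first does not fully fill the second.
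\end{example}

\subsection{Concave targets}

For a concave target, Hutchings' estimate \cite[Lem.~3.8]{Ruel} for the subleading term of the ECH capacities, combined with \cite{CMM}, gives $\sum\Per(\Om_i)\ge\Ax(\Om)-\ell(\Om)$. So the rational edges appear with the wrong sign. Theorem~\ref{thm:outer} removes this loss. When the pieces are concave, the bound is also uniform in their number and shape.

\begin{thm}\label{thm:stable}
Let $\Om$ be concave and $\eta>0$. There is $\eps>0$ with the following property. If $\Theta_1,\dots,\Theta_n$ are concave, $\sum|\Theta_j|\ge|\Om|-\eps$, and $\bigsqcup_j\intt X_{\Theta_j}$ embeds symplectically in $X_\Om$, then
\[
\sum_j\Ax(\Theta_j)\ge\Ax(\Om)-\eta .
\]
In particular $\sum_j\Ax(\Theta_j)\ge\Ax(\Om)$ for a full filling.
\end{thm}

The constant $\Ax(\Om)$ is optimal for every $\Om$. This remains true in the uniform statement if the pieces are charged their full perimeter, as one sees by inscribing a concave polygon with irrational slopes. For one smooth strictly concave piece and a smooth strictly concave target, the last assertion is contained in \cite[Cor.~1.13]{Ruel}.

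\begin{cor}\label{cor:rearr}
Let $\Theta$ and $\Om$ be concave regions with the same weights, and suppose that $\intt X_\Theta$ embeds symplectically in $X_\Om$. Then $\Per(\Theta)\ge\Per(\Om)$. If $X_\Theta$ is a rational ellipsoid, then $X_\Om$ is an ellipsoid.
\end{cor}

This includes the test case $X_\Theta=E(1,3/2)$ of \cite[Rmk.~5.2.3]{CMM}. Our last theorem restores the correct sign for one edge. Let $\ell_{\max}(\Om)$ be the largest affine length of a rational edge, or $0$ if there is none.

\begin{thm}\label{thm:edge}
Let $\Om$ be concave and let each $\Om_i$ be convex or concave. If $X_{\Om_1},\dots,X_{\Om_n}$ fully fill $X_\Om$, then
\[
\sum_i\Per(\Om_i)\ge\Ax(\Om)-\ell(\Om)+2\ell_{\max}(\Om).
\]
In particular \eqref{eq:CMM} holds for every concave target with at most one rational edge.
\end{thm}

\begin{example}
Suppose the graph bounding $\Om$ has vertices $(0,1),(s,1-s),(a,0)$, where $0<s<1<a$ and the second slope is irrational. The bound from \cite{Ruel,CMM} is $1+a-s$, that of Theorem~\ref{thm:outer} is $1+a$, and that of Theorem~\ref{thm:edge} is $1+a+s$. The last is attained by cutting $\Om$ into convex polygons along irrational lines.
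\end{example}

\begin{rmk}{\bf (Methods and earlier work.)}
We study closed holomorphic curves through many points of the pieces, in the spirit of Hutchings' elementary capacities \cite{Helem}; see \cite{Beiner} for their asymptotics on closed manifolds. Theorems~\ref{thm:outer} and~\ref{thm:stable} use the genus of these curves as well as their area. The idea of going beyond ECH capacities by a genus bound is due to Hutchings \cite{Beyond}. It was extended to concave targets by Miranda--Salom\~ao--Trejos \cite{MST} and to disconnected sources by Coyne \cite{Coyne}. Their criteria compare the intercepts of lattice paths, and are the closest antecedents of Proposition~\ref{prop:count}, although we do not use them. Theorem~\ref{thm:edge} instead uses a connected family of curves along which a Newton polygon is forced to jump.
\end{rmk}

\subsection{Further questions}

We do not answer the question in \cite{CMM} completely.

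\begin{question}
Does \eqref{eq:CMM} hold for concave targets with two or more rational edges?
\end{question}

For instance, let the graph bounding $\Om$ have vertices $(0,3),(1,1),(3,0)$. Then $\Per(\Om)=8$, while all our lower bounds equal $6$. So our theorems do not exclude a full filling by $E(3-\sqrt3,3+\sqrt3)$. To use the method of \S\ref{sec:edge} here, one would have to make several edges jump at the same moment.

\subsection{Organization}

Section~\ref{sec:length} contains the plane geometry that we need. Section~\ref{sec:inner} describes holomorphic curves inside one convex piece. In Section~\ref{sec:count} we count the components of a curve outside the pieces, and prove Theorems~\ref{thm:outer} and~\ref{thm:stable} and Corollary~\ref{cor:rearr}. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:edge}.

\section{Weights, lattice polygons and affine length}\label{sec:length}

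We first record some ways of cutting up a concave region, and then study lattice polygons that nearly minimize a mixed area. For a region $P\subset\R^2$, put $U_P=\intt P\times\R^2/\Z^2$, with symplectic form $d\la$, where $\la=x_1d\theta_1+x_2d\theta_2$. Up to symplectomorphism, $U_P$ is unchanged by integral affine transformations of $P$. If $P\subset\R^2_{\ge0}$, then $U_P$ is an open subset of $X_P$, and $\la$ is the standard Liouville form of $\C^2$.

\subsection{Cutting concave regions}\label{ss:cut}

Let $T(w)$ be the triangle with vertices $(0,0)$, $(w,0)$, $(0,w)$. The weight decomposition \cite{Choi} writes a concave region $\Theta$, up to measure zero, as a nonoverlapping union of integral affine images of triangles $T(w_j)$. By \cite[Lem.~3.6]{Ruel},
\begin{equation}\label{eq:weights}
\sum_jw_j=\Ax(\Theta)-\ell(\Theta),\qquad\text{so that}\qquad\Per(\Theta)=2\Ax(\Theta)-\sum_jw_j .
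\end{equation}
By Traynor \cite{Traynor}, the ball $X_{T(w')}$ embeds in $U_{T(w)}$ whenever $w'<w$. Hence finitely many balls, of total size at most $\sum w_j$, fill as much of the volume of $U_\Theta$ as we like.

\begin{lemma}\label{lem:cut}
Let $\Theta$ be concave and $\eta>0$. Up to measure zero, $\Theta$ can be cut into
\begin{itemize}
\item[(i)] finitely many convex polygons of total perimeter at most $\Per(\Theta)+\eta$, and integral affine images of triangles $T(w_j)$ with $\sum w_j\le\eta$;
\item[(ii)] one convex polygon $P$ and integral affine images of triangles $T(w_j)$, with $\Per(P)+\sum w_j\le\Ax(\Theta)+\eta$, provided that $\Theta$ is not a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), stop the weight decomposition at a finite stage at which the unused weights have sum at most $\eta$. The triangles already used form a concave polygon inside $\Theta$, whose perimeter is at most $\Per(\Theta)+\eta$ by \eqref{eq:weights}. Cut it along lines of one irrational slope through its vertices.

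For (ii), suppose first that there are infinitely many weights. Let $P$ be a triangle of weight at most $\eta/2$, and use \eqref{eq:weights}. Otherwise the graph of $\Theta$ consists of finitely many rational edges, and there are at least two. One of the two extreme edges, say the edge $e$ meeting the $x$-axis, has affine length $\ell_e\le\ell(\Theta)/2$. Cut from the other end of $e$ to the $x$-axis, along an irrational slope strictly between those of $e$ and of the next edge. This produces a triangle $P$ and a concave region. By \eqref{eq:weights}, the weights of the latter satisfy $\Per(P)+\sum w_j=\Ax(\Theta)-\ell(\Theta)+2\ell_e\le\Ax(\Theta)$.
\end{proof}

\subsection{Nearly optimal polygons}

A {\bf convex body} is a compact convex set with nonempty interior. Lattice polygons are convex, and may be points or segments. With the convention $\Per=\sum_v\len_v$, a lattice polygon $\La$ contains $|\La|+\frac12\Per(\La)+1$ lattice points.

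For compact convex sets put $\mix KP=|K+P|-|K|-|P|$. We use the following standard facts \cite{Schn}. This pairing is continuous, monotone and translation invariant. It equals the integral of $h_P$ against the length measure of $\p K$ on unit normals. In particular, for lattice polygons $\La\subset\La'$,
\begin{gather}
\mix\La P=\sum_v\len_v(\La)\,h_P(v),\label{eq:mix}\\
\mix{\La'}P-\mix\La P\ge\sum_v\len_v(P)\bigl(h_{\La'}(v)-h_\La(v)\bigr).\label{eq:mix2}
\end{gather}
Minkowski's inequality says that $\mix KP\ge2\sqrt{|K||P|}$, with equality for convex bodies only if they are homothetic.

\begin{lemma}\label{lem:usc}
Let $K_m\to K$ be compact convex sets converging in the Hausdorff metric, and let $\mathcal V$ be any set of primitive vectors. Then
\[
\limsup_m\sum_{v\in\mathcal V}\len_v(K_m)\le\sum_{v\in\mathcal V}\len_v(K).
\]
\end{lemma}

\begin{proof}
A limit of faces with normal $v$ lies in the face of $K$ with normal $v$. So each $\len_v$ is upper semicontinuous. The terms with $|v|>R$ add up to at most $1/R$ times the Euclidean perimeter of $K_m$, which is bounded.
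\end{proof}

Part (iii) below is the combinatorial form of the lower bound in \cite[Thm.~1.2.5]{CMM}.

\begin{lemma}\label{lem:opt}
Let $P_m\to P$ be convex bodies, and suppose $t_m\to\infty$ and $k_m/t_m^2\to|P|$. Let $\La_m$ be a lattice polygon with at least $k_m+1$ lattice points. Then:
\begin{itemize}
\item[(i)] $\liminf\mix{\La_m}{P_m}/t_m\ge2|P|$;
\item[(ii)] if $\mix{\La_m}{P_m}/t_m\to2|P|$, then suitable translates of $\La_m/t_m$ converge to $P$;
\item[(iii)] $\mix{\La_m}{P_m}\ge2\sqrt{k_m|P_m|}-\frac12\Per(P)-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a subsequence on which $\mix{\La_m}{P_m}=O(t_m)$. The $P_m$ contain discs of a fixed radius, so the Euclidean perimeter of $\La_m$ is $O(t_m)$. Hence $|\La_m|\ge k_m-O(t_m)$, and translates of $\La_m/t_m$ subconverge to a convex set $K$ with $|K|\ge|P|$. Minkowski's inequality gives $\mix KP\ge2|P|$, with equality only if $K$ is a translate of $P$. This proves (i) and (ii).

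For (iii) we may restrict to those $m$ with $\mix{\La_m}{P_m}\le2\sqrt{k_m|P_m|}$. Then (i), (ii) and Lemma~\ref{lem:usc} give $\Per(\La_m)\le t_m(\Per(P)+o(1))$. Now expand the right side of
\[
\mix{\La_m}{P_m}\ge2\sqrt{|P_m|\bigl(k_m-\tfrac12\Per(\La_m)\bigr)}.\qedhere
\]
\end{proof}

\section{Holomorphic curves in a convex piece}\label{sec:inner}

We identify each $U_P$ with the complex torus $(\C^*)^2$. Curves of finite area then become algebraic, and their areas and ends can be read off from their Newton polygons.

\subsection{The complex model}\label{ss:model}

Write $z_j=e^{2\pi(u_j+i\theta_j)}$ on $(\C^*)^2$, and let $B_\rho=\{|u|<\rho\}\subset(\C^*)^2$. For a convex body $P$, put
\[
\varphi_P(u)=\log\int_Pe^{u\cdot x}\,dx .
\]
This function is strictly convex, and its gradient is a diffeomorphism $\R^2\to\intt P$. We identify $(\C^*)^2$ with $U_P$ by $x=\nabla\varphi_P(u)$. The symplectic form becomes a K\"ahler form $\om_P$, which depends continuously on $P$ in $C^\infty_{\rm loc}$.

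A {\bf divisor} is a locally finite sum of analytic curves with positive integer multiplicities. We use two theorems of Bishop \cite{Bishop,Chirka}. First, a sequence of divisors of locally bounded area subconverges to a divisor, both as currents and locally as sets. Second, a divisor of finite area extends across an analytic subset.

Let $\Ga$ be the divisor of a Laurent polynomial. Its Newton polygon $\La$ is defined up to translation. The {\bf ends} of $\Ga$ are the punctures of the normalizations of its components. Each has a parametrization $z_j=c_js^{-\mu v_j}(1+O(s))$, where the {\bf direction} $v$ is primitive and $\mu\ge1$ is an integer. By the Newton--Puiseux theorem, the numbers $\mu$ of the ends of direction $v$, counted with the multiplicities of the components, add up to $\len_v(\La)$.

\begin{lemma}\label{lem:area}
A divisor $\Ga$ of finite $\om_P$-area is the divisor of a Laurent polynomial. At an end as above, the integral of $\la$ over $\{|s|=\delta\}$, oriented as the boundary of $\{|s|\ge\delta\}$, tends to $\mu h_P(v)$ as $\delta\to0$. The area of $\Ga$ is $\mix\La P$.
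\end{lemma}

\begin{proof}
Let $\psi(u)=x_0\cdot u+\kappa\sum_j\log(1+e^{4\pi u_j})$, with $x_0\in\intt P$ and $\kappa>0$ small. Then $\varphi_P-\psi\to+\infty$ as $|u|\to\infty$. For a large constant $C$, a regularized maximum of $\varphi_P$ and $\psi+C$ is a convex function that equals $\psi+C$ on a given $B_\rho$ and equals $\varphi_P$ outside a compact set. Every convex function $f$ gives a semipositive form $\om_f=d(\nabla f\cdot d\theta)$. So Stokes' theorem yields $\int_{\Ga\cap B_\rho}\om_\psi\le\int_\Ga\om_P$ for all $\rho$. Since $\om_\psi$ is a K\"ahler form on $\C P^1\times\C P^1$, the theorems of Bishop and Chow show that $\Ga$ is algebraic.

Next, $\nabla\varphi_P(u)$ is the barycenter of the measure $e^{u\cdot x}dx$ on $P$. Along an end we have $u=rv+O(1)$ with $r\to+\infty$, so $\nabla\varphi_P(u)\cdot v\to h_P(v)$. This gives the second claim. The third follows from Stokes' theorem and \eqref{eq:mix}.
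\end{proof}

\subsection{General points and the inner surface}

Part (ii) of the next lemma is a classical dimension count going back to Zariski; see \cite{Mikh,Tyom} for toric surfaces. We recall the argument.

\begin{lemma}\label{lem:points}
There are distinct points $p_1,p_2,\ldots\in(\C^*)^2$ such that:
\begin{itemize}
\item[(i)] a nonzero Laurent polynomial vanishing at $k$ of them has at least $k+1$ monomials;
\item[(ii)] an irreducible algebraic curve of geometric genus $g$ with $e$ ends contains at most $g+e-1$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to show that each condition fails only on a null set of $k$-tuples. For (i), the determinant of $k$ distinct monomials evaluated at $k$ points is not identically zero.

For (ii), the normalizations of such curves lie in countably many holomorphic families. Each consists of a smooth proper family of curves $\mathcal S\to B$ over a complex manifold, $e$ disjoint sections, and a map $F$ from their complement to $(\C^*)^2$ whose coordinates are meromorphic on $\mathcal S$. Contract $F^*(d\log z_1\wedge d\log z_2)$ with a local lift of $\xi\in T_bB$ and restrict to the fiber. The resulting $1$-form $\alpha_\xi$ does not depend on the lift, and it has at most simple poles, at the ends. Such forms make up a space of dimension $g+e-1$.

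Suppose that the evaluation map from the $k$-fold fiber product to $((\C^*)^2)^k$ is a submersion at some $(b,q_1,\dots,q_k)$. After moving the $q_j$, we may assume that $F$ immerses the fiber at each of them. Then $\alpha_\xi(q_j)$ records the normal displacement of the curve at $q_j$, so $\xi\mapsto(\alpha_\xi(q_j))_j$ is surjective. Thus $k\le g+e-1$. For larger $k$, the image is null by Sard's theorem.
\end{proof}

We fix such a sequence, and call the $p_j$ the {\bf marked points}.

\begin{lemma}\label{lem:inner}
Let $C_m\subset B_{\rho_m}$, $\rho_m\to\infty$, be reduced analytic curves converging to an algebraic divisor $\Ga$. Suppose that $\Ga$ has Newton polygon $\La$ and contains $k$ marked points, and fix $P$ and $\eta>0$. For large $m$, the normalization of $C_m$ contains a compact surface $S$, without closed components, such that:
\begin{itemize}
\item[(i)] $\#\p S-\chi(S)\ge2k$, where $\#\p S$ is the number of boundary circles;
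\item[(ii)] each boundary circle $\beta$ has a direction $v$ and an integer $\mu_\beta\ge1$ with $|\int_\beta\la-\mu_\beta h_P(v)|<\eta$, and the $\mu_\beta$ of direction $v$ add up to $\len_v(\La)$;
\item[(iii)] the $\om_P$-area of $S$ is at least $\mix\La P-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Ga=\sum n_a\Ga_a$, where $\Ga_a$ has geometric genus $g_a$ and $e_a\ge2$ ends. From the normalization of $\Ga_a$, remove small discs about the ends and about the $s_a$ points lying over singular points of $\bigcup_b\Ga_b$. The remaining compact surfaces $\Ga_a'$ are embedded and disjoint. Choose disjoint holomorphic tubular neighborhoods $\Ga'_a\times\{|w|\le1\}$ that meet $\Ga$ only in $\{w=0\}$. These exist because $\Ga'_a$ lies in an open Riemann surface.

For large $m$, the curve $C_m$ avoids $\{|w|=1\}$. So the part $S_a$ of its normalization in this neighborhood is a branched cover of $\Ga_a'$ of degree $n_a$. We move the boundary circles of $\Ga_a'$ slightly to avoid the branch values. Then $\chi(S_a)\le n_a(2-2g_a-e_a-s_a)$.

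Let $S$ be the union of the $S_a$ with the parts of the normalization of $C_m$ near the singular points. The added parts are compact, have no closed components, and are bounded by at most $\sum n_as_a$ circles. Their Euler characteristic is therefore at most $\sum n_as_a$. Hence
\[
\chi(S)\le\sum_an_a(2-2g_a-e_a)\le\sum_a(2-2g_a-e_a),\qquad\#\p S\ge\sum_ae_a .
\]
So $\#\p S-\chi(S)\ge2\sum_a(g_a+e_a-1)$, and (i) follows from Lemma~\ref{lem:points}.

Each circle $\beta\subset\p S$ covers the circle about an end of some type $(v,\mu)$. Let $\mu_\beta$ be $\mu$ times the covering degree. These numbers have the sums stated in (ii). Over a thin annulus about the circle, we have $w\to0$ uniformly on $C_m$ and $\int_{C_m}i\,dw\wedge d\bar w\to0$. By the Cauchy--Schwarz inequality, we can choose the radius of the circle, depending on $m$, so that $\int_\beta|dw|\to0$. Then $\int_\beta\la$ differs by $o(1)$ from the integral of $\la$ over the projection of $\beta$. If the discs about the ends were small enough, Lemma~\ref{lem:area} gives (ii). Finally we may assume that $\eta$ is small, and then (iii) follows from (ii), \eqref{eq:mix} and Stokes' theorem.
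\end{proof}

\section{Counting the outer components}\label{sec:count}

We enlarge the target to a convex region and treat the added parts as further pieces. A curve through many marked points has almost all its genus inside the pieces. Removing these inner parts must therefore leave many components, and we show that only certain edges can supply their boundaries.

\subsection{The main estimate}

A {\bf $J$-cycle} is a finite sum of simple closed $J$-holomorphic curves with positive integer multiplicities. We use the following consequence of Taubes' theorem and the wall crossing formula \cite{SWGr,LL1,LL2}.

\begin{thm}\label{thm:exist}
Let $(M,\om)$ be a rational symplectic $4$-manifold. Suppose $A\in H_2(M;\Z)$ satisfies $k(A):=\frac12(A^2+c_1\cdot A)\ge0$ and $\om\cdot(A+c_1)>0$. Then, for each compatible $J$, any $k(A)$ points lie on a $J$-cycle in class $A$.
\end{thm}

For a convex body $Q$, let $\Per^0(Q)$ be the sum of $\len_v(Q)$ over those $v$ with $h_Q(v)\ge0$. Thus we omit the edges that face the origin.

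\begin{prop}\label{prop:count}
Let $\De\subset\R^2_{\ge0}$ be a convex body, let $Q_1,\dots,Q_r\subset\De$ be convex bodies with disjoint interiors, and let $\Om$ be the closure of $\De\less\bigcup Q_j$. Let $P_1,\dots,P_n$ be convex bodies, where $n+r\ge1$, and let $\sigma\ge0$. Suppose that for every small $\eps>0$ there are finitely many concave regions $\Theta_l$, with $\sum|P_i|+\sum|\Theta_l|\ge|\Om|-\eps$, and a symplectic embedding
\[
\bigsqcup_iU_{(1-\eps)P_i}\sqcup\bigsqcup_l\intt X_{\Theta_l}\longrightarrow\intt X_\Om .
\]
Assume that either
\begin{itemize}
\item[(a)] $\Om$ contains a neighborhood of $0$ in $\R^2_{\ge0}$, and $\sum\Ax(\Theta_l)\le\sigma$ for each $\eps$; or
\item[(b)] $r=0$, and $\Theta_l=T(w_l)$ with $\sum w_l\le\sigma$ for each $\eps$.
\end{itemize}
Then
\[
\sum_i\Per(P_i)+\sigma\ge\Per(\De)-\sum_j\Per^0(Q_j).
\]
In case {\rm(b)}, with $\De=T(R)$, the target may be replaced by $\C P^2$ with lines of area $R$.
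\end{prop}

\begin{proof}
Put $P_{n+j}=Q_j$ and $V_0=\sum_{i=1}^{n+r}|P_i|$. For each $j$, fix a finite set $\mathcal V_j$ of primitive vectors $v$ with $h_{Q_j}(v)<0$. Choose $\tau>0$ such that $h_{Q_j}(v)\le-2\tau$ for all $j$ and all $v\in\mathcal V_j$. We fix $\eps$ in Steps 1--4, and the terms $O(1)$ there may depend on it.

\step1{We pass to a closed manifold.}

Shrink the given domains slightly, so that their images have disjoint compact closures in $\intt X_\Om$. Replace each $Q_j$ by a slightly smaller homothetic copy in its interior. Call the resulting convex bodies $P_i'$, $1\le i\le n+r$; they converge to the $P_i$ as $\eps\to0$. We may also assume that the $\Theta_l$ are rational polygons whose complements in the quadrant have Delzant corners.

Choose a Delzant polygon $\De'\subset\R^2_{\ge0}$ with $|\De'|\le|\De|+\eps$ and $\Per(\De')\ge\Per(\De)-\eps$, such that $\intt X_{\De'}$ contains all the shrunken pieces. To construct it, intersect the supporting half-planes of $\De$ with primitive normals $|v|_\infty\le L$, for large $L$. Then resolve the non-Delzant vertices by very small cuts. The closed toric manifold with polygon $\De'$ is the union of $\intt X_{\De'}$ and the spheres $D_v$ over those edges that are not on the axes. For the target $\C P^2$, we use $\C P^2$ itself.

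Now blow up the images of the $X_{\Theta_l}$, by removing their interiors and collapsing their boundaries to chains of spheres; see \cite{CG} or \cite[\S3.1]{CMM}. This gives a rational manifold $(M,\om)$ containing disjoint copies of the $U_{P_i'}$. The sizes of the blowups are the weights of the $\Theta_l$, and the $l$th chain has area $\ell(\Theta_l)$. Let $Z$ be the union of the chains in case (a), and let $Z$ be empty in case (b). By \eqref{eq:weights}, in both cases
\begin{equation}\label{eq:c1}
(c_1-Z)\cdot\om\ge\Per(\De)-\sigma-\eps .
\end{equation}
Moreover $V:=\om^2/2$ tends to $V_0$ as $\eps\to0$.

\step2{We find a curve and its inner surface.}

For arbitrarily large $t$ there is an integral class $A=t\om+\xi$, with $\xi\cdot\om=0$ and $\xi=O(1)$. Then
\begin{equation}\label{eq:k}
\om\cdot A=2tV,\qquad k:=k(A)=t^2V+\tfrac t2\,c_1\cdot\om+O(1).
\end{equation}
Write $k=\sum k_i$ with $k_i=k|P_i|/V_0+O(1)$, and take the first $k_i$ marked points in $U_{P_i'}\cong(\C^*)^2$.

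For each large $\rho$, choose a compatible $J_\rho$ that is standard on $B_\rho\subset U_{P_i'}$ for every $i$. In case (a), we also make the spheres $D_v$ and the spheres of $Z$ holomorphic. This is possible because these configurations have toric neighborhoods disjoint from the $B_\rho$. Let $C_\rho$ be the support of a $J_\rho$-cycle in class $A$ through the chosen points.

Let $\rho\to\infty$ with $t$ fixed. Along a subsequence, $C_\rho$ converges in each $U_{P_i'}$ to a divisor of finite area containing $k_i$ marked points. By Lemmas~\ref{lem:area} and~\ref{lem:points}, its Newton polygon $\La_i$ has at least $k_i+1$ lattice points, and
\begin{equation}\label{eq:E}
E:=2tV-\sum_{i=1}^{n+r}\mix{\La_i}{P_i'}\ge0 .
\end{equation}
Fix a large $\rho$ in the subsequence. Apply Lemma~\ref{lem:inner} in each piece with $\eta=\tau$, and let $S$ be the union of the resulting surfaces. Let $\Sigma$ be the union of those components of the normalization of $C_\rho$ that meet $S$. We call the components of $\Sigma\less\intt S$ the {\bf outer components}. Each has nonempty boundary, and their total area is at most $E+1$.

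\step3{At least $t(c_1-Z)\cdot\om-O(1)$ outer components avoid $Z$.}

Suppose there are $\nu$ outer components. A connected surface with $b$ boundary circles has $\chi\le2-b$. So Lemma~\ref{lem:inner}(i) gives
\[
\chi(\Sigma)\le\chi(S)+2\nu-\#\p S\le2\nu-2k .
\]
Let $A'$ be the class of $\Sigma$. The components of $\Sigma$ are distinct simple curves, so adjunction and positivity of intersections give $\chi(\Sigma)\ge c_1\cdot A'-A'^2$. None of them lies in $Z$, so at most $A'\cdot Z$ outer components meet $Z$. The number that avoid $Z$ is therefore at least
\[
k-\tfrac12\bigl(A'^2+(2Z-c_1)\cdot A'\bigr).
\]
Write $A'=t'\om+\xi'$ with $\xi'\cdot\om=0$; then $0\le t'\le t$. The intersection form is negative definite on $\om^\perp$, so $\xi'^2+(2Z-c_1)\cdot\xi'$ is bounded above by a constant. For large $t$, the quadratic $2t'^2V+t'(2Z-c_1)\cdot\om$ takes its maximum on $[0,t]$ at $t'=t$. The claim now follows from \eqref{eq:k}.

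\step4{An upper bound for the same number.}

Call a circle of $\p S$ {\bf good} if it lies in the piece $Q_j$ and has direction in $\mathcal V_j$, for some $j$. Good circles occur only in case (a). Since $P'_{n+j}\subset Q_j$, Lemma~\ref{lem:inner}(ii) shows that $\int_\beta\la\le-\tau$ on a good circle $\beta$, oriented as part of $\p S$.

Let $F$ be an outer component that avoids $Z$ and has only good boundary circles. We may regard $F$ as lying in the toric manifold, where $\om=d\la$ away from the $D_v$. By Stokes' theorem,
\[
\int_F\om=\int_{\p F}\la+\sum_vh_{\De'}(v)\,(F\cdot D_v)\ge\tau .
\]
Indeed $F$ and $S$ induce opposite orientations on $\p F$, the intersections with $D_v$ are positive, and $h_{\De'}\ge0$ because $0\in\De'$. So there are at most $(E+1)/\tau$ such components. Every other outer component avoiding $Z$ has a boundary circle that is not good. We count these circles by Lemma~\ref{lem:inner}(ii). With Step 3 and \eqref{eq:c1}, this gives
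\begin{equation}\label{eq:main}
t\bigl(\Per(\De)-\sigma-\eps\bigr)\le\sum_{i=1}^n\Per(\La_i)+\sum_{j=1}^r\sum_{v\notin\mathcal V_j}\len_v(\La_{n+j})+\frac E\tau+O(1).
\end{equation}

\step5{Completion of the proof.}

Let $\eps\to0$. Choose $t=t(\eps)\to\infty$ so fast that the term $O(1)$ in \eqref{eq:main} is $o(t)$ and $k_i/t^2\to|P_i|$. Lemma~\ref{lem:opt}(i) and \eqref{eq:E} force $\mix{\La_i}{P_i'}/t\to2|P_i|$ for every $i$, and $E/t\to0$. By Lemma~\ref{lem:opt}(ii), translates of $\La_i/t$ converge to $P_i$. Divide \eqref{eq:main} by $t$ and apply Lemma~\ref{lem:usc} to obtain
\[
\Per(\De)-\sigma\le\sum_{i=1}^n\Per(P_i)+\sum_j\sum_{v\notin\mathcal V_j}\len_v(Q_j).
\]
Finally let $\mathcal V_j$ exhaust the set of primitive $v$ with $h_{Q_j}(v)<0$.
\end{proof}

\subsection{Applications to full fillings}

Suppose first that $\Om$ is concave. Take $\De=T(R)$ with $R$ large, and let $Q$ be the closure of $\De\less\Om$. Then $Q$ is convex, and all its edges on the graph of $\Om$ face the origin. Hence
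\begin{equation}\label{eq:concave}
\Per(\De)-\Per^0(Q)=\Ax(\Om).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If no such $\eps$ exists, then Proposition~\ref{prop:count}(a) applies with $n=0$ and $\sigma=\Ax(\Om)-\eta$. This contradicts \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rearr}]
The volumes agree, so $\Ax(\Theta)\ge\Ax(\Om)$ by Theorem~\ref{thm:stable}. The first claim follows from \eqref{eq:weights}. For the second, scale so that $X_\Theta=E(p,q)$ with $p,q$ coprime integers. Then $\ell(\Theta)=1$, and \eqref{eq:weights} gives $\ell(\Om)\le1$. The weights are integers, so the vertices of $\Om$ are lattice points. Thus its graph has only one edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
We regard triangular pieces as convex. Thus $\Out=\Per$ for the convex pieces and $\Out=\Ax$ for the others.

\step1{The target is convex, or is $\C P^2$.}

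If there is a convex piece, fill the other concave pieces by balls as in \S\ref{ss:cut}. Then apply Proposition~\ref{prop:count}(b) and \eqref{eq:weights}. If there is no convex piece, first create one by Lemma~\ref{lem:cut}(ii), argue in the same way, and let $\eta\to0$.

\step2{The target is concave and is not a triangle.}

Apply Proposition~\ref{prop:count}(a) and \eqref{eq:concave}.

\step3{The target is piecewise star-shaped and not convex, and $N$ is concave on every sector.}

Let $\De$ be the convex hull of $\Om$. It is spanned by $0$ and the {\bf break points}, where the rays bounding the sectors meet $\{N=1\}$. The part of $\De\less\Om$ in each sector is convex. Let the $Q_j$ be the closures of the nonempty parts.

Two neighboring $Q_j$ may share a radial segment, which runs from a break point to an interior point of an edge of $\De$. Since $N$ is Lipschitz, both bodies have angles less than $\pi$ at both ends of this segment. So we may rotate it slightly about the break point, making its slope irrational and keeping both bodies convex. Each rational edge of a $Q_j$ now lies either in $\{N=1\}$, where it faces the origin, or in the closure of $\p\De\less\Om$. Therefore
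\begin{equation}\label{eq:pocket}
\Per(\De)-\sum_j\Per^0(Q_j)\ge\Out(\Om),
\end{equation}
and Proposition~\ref{prop:count}(a) gives the result.

\step4{The target is piecewise star-shaped and not convex.}

Let $W$ be a sector on which $N$ is convex, and let $K=\Om\cap W$. Let $K_L$ be the intersection of the supporting half-planes of $K$ with primitive normals $|v|_\infty\le L$. Consecutive such normals form a basis of $\Z^2$. So $K_L\less K$ consists of finitely many corner regions, each integral affine equivalent to a concave region. The sum of their values of $\Ax$ is
\[
\Per(K_L)-\sum_{|v|_\infty\le L}\len_v(K),
\]
which tends to $0$ by Lemma~\ref{lem:usc}. Since $N$ is Lipschitz, $K$ has corners at its two break points. Hence, for large $L$, the set $K_L\less K$ misses the two rays bounding $W$.

Add to $\Om$ the corner regions lying in $W$, for every such $W$, and call the result $\Om_L$. For large $L$ it is a region of the kind treated in Step 3. It contains $\Om$ and has the same supporting lines with $|v|_\infty\le L$, so $\liminf_L\Out(\Om_L)\ge\Out(\Om)$. By \S\ref{ss:cut}, the added regions can be filled, up to an arbitrarily small volume, by balls whose values of $\Ax$ add up to at most $\eta_L$, where $\eta_L\to0$. Apply Proposition~\ref{prop:count}(a) and \eqref{eq:pocket} to $\Om_L$, with these balls as extra concave pieces. We get $\sum\Out(\Om_i)+\eta_L\ge\Out(\Om_L)$. Now let $L\to\infty$.
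\end{proof}

\section{The cost of moving an edge}\label{sec:edge}

In this section we prove Theorem~\ref{thm:edge}. We let the filling grow inside a fixed $\C P^2$, and follow a curve as it does so. The Newton polygon of the curve in the complement must retreat from a given rational edge. When it does, the curve has extra area equal to the length of that edge.

\subsection{Connected families of curves}

The following is a standard consequence of the fact that the degree $d$ Gromov invariant of $\C P^2$ is odd \cite{Gro,Count,McD}. We give $J$-cycles the topology of currents.

\begin{lemma}\label{lem:conn}
Let $J_s$, $s\in[0,1]$, be a path of compatible almost complex structures on $\C P^2$, and let $y(s)$ be a path of $d(d+3)/2$-tuples of points. Then there is a compact connected set of pairs $(s,C)$, projecting onto $[0,1]$, in which $C$ is a $J_s$-cycle of degree $d$ through $y(s)$.
\end{lemma}

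\begin{proof}
Suppose first that the path is generic. A simple curve of degree $d'$ and genus $g$ then contains at most $3d'+g-1\le d'(d'+3)/2$ of the points, with equality only if it is embedded. So every cycle in question is a single embedded curve. These pairs $(s,C)$ form a compact $1$-manifold, with an odd number of boundary points over each of $s=0,1$. Hence some arc joins the two ends. For a general path, approximate by generic ones and take a Hausdorff limit of these arcs, using Gromov compactness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}

If $\Om$ has no rational edge, the result follows from Theorem~\ref{thm:outer}. So fix a rational edge, with affine length $\ell_0$ and primitive outward normal $(p,q)$.

By Lemma~\ref{lem:cut}(i), it suffices to treat the following situation. There are convex bodies $P_1,\dots,P_n$ and at most countably many triangles $P_i=T(w_i)$, $i>n$, with $\sum_{i>n}w_i\le\eta$. Their areas add up to $|\Om|$, and $\bigsqcup_iU_{cP_i}$ embeds in $X_\Om$ for all $c<1$. We will prove that
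\begin{equation}\label{eq:goal}
\sum_{i\le n}\Per(P_i)+8\eta\ge\Ax(\Om)-\ell(\Om)+2\ell_0 .
\end{equation}

Fix $R>\Ax(\Om)+\ell_0$ and $\De=T(R)$, and give $\C P^2$ the form with moment polygon $\De$. For $\gamma\in[\frac12,1]$, let $Q_\gamma$ be the closure of $\De\less\gamma\Om$. This is a convex body, and
\begin{equation}\label{eq:perQ}
\Per(Q_\gamma)=3R-\gamma\bigl(\Ax(\Om)-\ell(\Om)\bigr).
\end{equation}
Rescaling the embedding by $\gamma$ gives disjoint copies of $U_{Q_\gamma}$ and the $U_{c\gamma P_i}$ in $\C P^2$, which vary continuously with $\gamma$. Let $d$ be a large integer and $t=d/R$. A degree $d$ cycle has area $2t|\De|$, and $d(d+3)/2=t^2|\De|+\frac32Rt$.

\step1{There is a compact connected set $\mathcal K$ of pairs $(\gamma,\Ga)$, projecting onto $[\frac12,1]$, with the following properties. Each $\Ga$ is an algebraic divisor in $(\C^*)^2$ containing at least $t^2|Q_\gamma|+\frac32Rt-1$ marked points. If $\La$ is its Newton polygon, then
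\begin{equation}\label{eq:budget}
\mix\La{Q_\gamma}+\sum_i\mix{\La_i}{\gamma P_i}\le2t|\De|
\end{equation}
for some lattice polygons $\La_i$ having at least $t^2|\gamma P_i|$ lattice points.}

At $\gamma=\frac12$, take the first $\lfloor t^2|\gamma P_i|\rfloor$ marked points in the $i$th piece. Complete this to a $d(d+3)/2$-tuple by the first few marked points of $U_{Q_\gamma}$. Now increase $\gamma$ to $1$. Whenever one of these integer parts increases, pause and move the last point used in $U_{Q_\gamma}$ to the next marked point of that piece, along any path in $\C P^2$. We move one point at a time. So the $i$th piece always has at least $t^2|\gamma P_i|-1$ marked points in use, and $U_{Q_\gamma}$ has at least $t^2|Q_\gamma|+\frac32Rt-1$. Only finitely many pieces ever receive a point. For the others we let $\La_i$ be a single lattice point.

Along this path, choose compatible almost complex structures that are standard on $B_\rho$ in $U_{Q_\gamma}$ and in those finitely many pieces. Apply Lemma~\ref{lem:conn}. Restrict each cycle to $B_\rho\subset U_{Q_\gamma}$, and multiply it by a cutoff function equal to $1$ on $B_{\rho-1}$. This gives a compact connected set of pairs, each consisting of $\gamma$ and a positive current on $(\C^*)^2$.

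The masses of these currents on compact sets are bounded independently of $c$ and $\rho$, so all these sets lie in one compact metric space. Let $\mathcal K$ be a Hausdorff limit as $c\to1$ and $\rho\to\infty$. It is connected and projects onto $[\frac12,1]$. Given a point of $\mathcal K$, pass to a subsequence of the approximating cycles that also converges in the other pieces. All the limits are divisors, of total area at most $2t|\De|$, containing the stated numbers of marked points. Lemmas~\ref{lem:area} and~\ref{lem:points} now give the claim.

\step2{An estimate for the pieces.}

Let $d\to\infty$, and for each $d$ choose any point of $\mathcal K$. Passing to a subsequence, assume that $\gamma$ converges. For $i\le n$, Lemma~\ref{lem:opt}(iii) gives
\[
\mix{\La_i}{\gamma P_i}\ge2t|\gamma P_i|-\tfrac\gamma2\Per(P_i)-o(1).
\]
For $i>n$, put $m=\mix{\La_i}{T(1)}$. Then $\La_i$ lies in a lattice translate of $T(m)$, so $(m+1)(m+2)\ge(t\gamma w_i)^2$. Hence $m\ge t\gamma w_i-2$, and
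\[
\mix{\La_i}{\gamma P_i}=\gamma w_im\ge2t|\gamma P_i|-2w_i .
\]
Substituting in \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:upper}
\mix\La{Q_\gamma}\le2t|Q_\gamma|+\tfrac\gamma2\sum_{i\le n}\Per(P_i)+2\eta+o(1).
\end{equation}
Since the points were arbitrary, the error is uniform over $\mathcal K$.

\step3{The Newton polygon jumps.}

For a compact convex set $K$, put
\[
j(K)=h_K(-p,-q)-p\,h_K(-1,0)-q\,h_K(0,-1).
\]
This is invariant under translation, and $j(Q_\gamma)=\gamma j(Q_1)\ne0$. By \eqref{eq:upper} and Lemma~\ref{lem:opt}, we have $j(\La)/t\to j(Q_\gamma)$ at points of $\mathcal K$ with $\gamma=\frac12$, and likewise at points with $\gamma=1$. So $j(\La)$ is not constant on $\mathcal K$ when $d$ is large.

Fix such a $d$. As $\mathcal K$ is connected, $j(\La)$ is not locally constant. Thus there is a convergent sequence $(\gamma_m,\Ga_m)\to(\gamma,\Ga)$ in $\mathcal K$ on which $j$ differs from its value at the limit. By \eqref{eq:budget}, only finitely many Newton polygons occur up to translation. So we may assume that $\Ga_m$ is defined by a polynomial $f_m$ with a fixed Newton polygon $\La'$ and with coefficient vector of norm one. We may also assume that $f_m\to f\ne0$. Then $f$ defines $\Ga$, and its Newton polygon $\La$ satisfies
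\[
\La\subset\La',\qquad j(\La)\ne j(\La').
\]
Hence $h_{\La'}(v)\ge h_\La(v)+1$ for one of $v=(-p,-q),(-1,0),(0,-1)$. For each of these three vectors, $\len_v(Q_\gamma)\ge\gamma\ell_0$, by the choice of $R$. So \eqref{eq:mix2} gives
\begin{equation}\label{eq:jump}
\mix{\La'}{Q_\gamma}\ge\mix\La{Q_\gamma}+\gamma\ell_0 .
\end{equation}

\step4{Completion of the proof.}

Letting $m\to\infty$ shows that \eqref{eq:upper} holds for $\La'$ and $\gamma$. Now let $d\to\infty$ along a subsequence on which $\gamma$ converges. The smaller polygon $\La$ still has at least $t^2|Q_\gamma|+\frac32Rt$ lattice points. So Lemma~\ref{lem:opt}(iii) and \eqref{eq:perQ} give
\begin{align*}
\mix\La{Q_\gamma}&\ge2t|Q_\gamma|+\tfrac32R-\tfrac12\Per(Q_\gamma)-o(1)\\
&=2t|Q_\gamma|+\tfrac\gamma2\bigl(\Ax(\Om)-\ell(\Om)\bigr)-o(1).
\end{align*}
Combining this with \eqref{eq:jump} and with \eqref{eq:upper} for $\La'$, we find in the limit that
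\[
\tfrac\gamma2\bigl(\Ax(\Om)-\ell(\Om)+2\ell_0\bigr)\le\tfrac\gamma2\sum_{i\le n}\Per(P_i)+2\eta .
\]
Since $\gamma\ge\frac12$, this proves \eqref{eq:goal}. Letting $\eta\to0$ proves the theorem. \qed

\end{document}
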